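\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\TL}{\mathit{TL}}
\newcommand{\FO}{\mathit{FO}}
\newcommand{\Bet}{\mathit{Bet}}
\newcommand{\ST}{\mathit{ST}}
\newcommand{\Br}{\mathit{Br}}
\newcommand{\DA}{\mathbf{DA}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\fut}{\mathsf{F}}
\newcommand{\past}{\mathsf{P}}
\newcommand{\nxt}{\mathsf{X}}
\newcommand{\prv}{\mathsf{Y}}
\newcommand{\eps}{\varepsilon}

\title{Two-variable Logic with Nested Between Predicates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Starting from $\FO^2[<]$ on finite words, one can repeatedly adjoin predicates that say `the factor between $x$ and $y$ belongs to $L$', where $L$ was definable at the previous stage. This gives the navigational hierarchy of Place and Zeitoun. Its second level is the logic $\FO^2[<,\Bet]$ of Krebs, Lodaya, Pandya and Straubing. Membership was known to be decidable up to level three, and separation up to level two.

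We prove that membership, separation and covering are decidable at every level. The same holds for the hierarchy built on any basis of group languages with decidable separation, with or without the successor relation.
\end{abstract}

\section{Introduction}

Let $\FO[<]$ be first-order logic on finite words, and $\FO^2[<]$ its two-variable fragment. Krebs, Lodaya, Pandya and Straubing~\cite{KLPS16} enlarged this fragment to a logic $\FO^2[<,\Bet]$, whose atomic formulas can test whether a given letter occurs between two positions. Their main theorem says that the syntactic monoid of a definable language lies in the variety $\mathbf{M}_e\DA$, and that the converse holds over two letters. They later proved the converse for all alphabets~\cite{KLPS18,KLPS20}. Definability in this logic is therefore decidable.

The construction can be repeated. From a class $\C$ of languages, form the class $\TL(\C)$ defined by two-variable formulas that can test whether the factor between two positions belongs to a language of $\C$. Iterating $n$ times gives level $\TL_n(\C)$ of the \emph{navigational hierarchy} with basis $\C$~\cite{PZnav}. For the trivial basis $\ST$, level one is $\FO^2[<]$, level two is $\FO^2[<,\Bet]$, and the levels together exhaust $\FO[<]$. Can we decide whether a regular language belongs to level $n$?

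We show that we can, for every $n$. We also decide the harder problems of separation and covering. The result holds for the whole range of bases studied in~\cite{PZnav}: the classes $\G$ of group languages with decidable separation, and their extensions $\G^+$ by successor.

Section~\ref{sec:basic} defines the logics and the decision problems. Section~\ref{sec:alg} gives the algebraic background, states the main theorem, and reduces it to two propositions. Section~\ref{sec:proofs} contains the proofs.

\begin{table}[h]
\centering
\begin{tabular}{llll}
\toprule
Basis & Problem & Earlier work~\cite{PZgen,PZnav} & This paper\\
\midrule
$\ST$, $\ST^+$ & membership & $n\le 3$ & all $n$\\
 & separation, covering & $n\le 2$ & all $n$\\
$\G$, $\G^+$ & membership & $n\le 2$ & all $n$\\
 & separation, covering & no general result & all $n$\\
\bottomrule
\end{tabular}
\caption{Levels known to be decidable. Here $\G$ is any group basis with decidable separation.}
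\label{tab:results}
\end{table}

Table~\ref{tab:results} compares our results with the closest earlier work, which is due to Place and Zeitoun. They generalized the $\mathbf{M}_e\DA$ theorem to an arbitrary basis, and so reduced membership in $\TL(\C)$ to separation for $\C$~\cite{PZgen}. They then decided covering for $\FO^2[<,\Bet]$~\cite{PZnav}. Their reduction cannot be iterated, because it needs separation and returns only membership. We compute an object that describes levels $1,\dots,n$ simultaneously, and our induction removes the \emph{lowest} of these levels.

Several ingredients have precedents. Calling the algorithm for $\FO^2[<,+1]$ as a subroutine is the idea behind level two in~\cite{PZnav}. Our factorization into blocks is a variant of the one in~\cite{KLPS18}, and the treatment of prefixes and suffixes follows~\cite{PvRZ}. Eliminating successor by inserting idempotents is the method of~\cite{StrVD,PZsucc}; we combine it with a form of Krieger's marker lemma~\cite{Krieger}. The use of factors in the kernel of a group morphism comes from~\cite{PZgroup}. A recent preprint~\cite{dotdepth} announces decidability of all levels of the dot-depth hierarchy, also by keeping track of several words at once. We claim no priority for that general idea, and use no result of the preprint. Its hierarchy is a different one: already $\FO^2[<,\Bet]$ contains languages of unbounded dot-depth~\cite{KLPS16}.

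\section{Basic Properties}\label{sec:basic}

\subsection{Definition}

We work with the temporal form of the logics. A word $w$ over a finite alphabet $A$ has letters at positions $1,\dots,|w|$, and two unlabelled positions $0$ and $|w|+1$. Given a class $\C$, formulas are built from the atoms $a\in A$, $\mathit{min}$ and $\mathit{max}$ by boolean operations and modalities $\fut_L,\past_L$ with $L\in\C$. The formula $\fut_L\theta$ holds at $x$ if $\theta$ holds at some $y>x$ such that the factor strictly between $x$ and $y$ is in $L$. The modality $\past_L$ is its mirror image. We write $\fut,\past$ when $L=A^*$, and $\nxt,\prv$ when $L=\{\eps\}$.

A formula defines the set of words in which it holds at position $0$, and $\TL(\C)$ is the class of languages so defined. It contains $\C$, since $\fut_L\mathit{max}$ defines $L$. For a boolean algebra $\C$ this agrees with the two-variable definition in the Introduction~\cite{PZupol}. We put $\TL_0(\C)=\C$ and $\TL_{n+1}(\C)=\TL(\TL_n(\C))$.

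\subsection{Group bases}

A \emph{prevariety} is a boolean algebra of regular languages closed under left and right quotients by words. A \emph{group basis} is a prevariety $\G$ whose languages are recognized by finite groups. The prevariety $\G^+$ is the boolean algebra generated by $\G$ and $\{\eps\}$.

A \emph{$\G$-morphism} is a morphism $\chi$ from $A^*$ onto a finite group, all of whose fibres are in $\G$. Its \emph{kernel} is $\ker\chi=\chi^{-1}(1)$. Any finite set of languages of $\G$ is recognized by a single $\G$-morphism.

Call $\G$ \emph{effective} if one can decide, given a regular language $L$, whether some $\G$-morphism has kernel disjoint from $L$. This asks whether $\G$ separates $\{\eps\}$ from $L$, so every group basis with decidable separation is effective. When such a morphism exists we can find one by enumeration. Indeed, a morphism $\chi$ onto a finite group is a $\G$-morphism exactly when some $\G$-morphism has kernel disjoint from $A^*\setminus\ker\chi$.

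\smallskip\noindent\textbf{Examples.} The basis $\ST=\{\emptyset,A^*\}$ is effective. So are the bases $\mathit{MOD}$ (length modulo an integer), $\mathit{AMT}$ (numbers of letters modulo an integer) and $\mathit{GR}$ (all group languages); see~\cite{Ash,Delgado,PZsep}. We have $\TL_1(\ST^+)=\FO^2[<,+1]$ and $\TL_2(\ST)=\FO^2[<,\Bet]$~\cite{PZnav}.

\subsection{Decision problems}

The \emph{covering} problem for a class takes regular languages $L_0,L_1,\dots,L_k$. It asks whether $L_0$ is contained in a finite union of languages of the class, each disjoint from at least one of $L_1,\dots,L_k$. For our classes, \emph{separation} is the case $k=1$, and \emph{membership} is the further case $L_1=A^*\setminus L_0$.

\section{Algebraic Formulation}\label{sec:alg}

\subsection{Background on finite monoids}

We write $x^\omega$ for the idempotent power of an element $x$ of a finite monoid. The variety $\DA$ is defined by the identity
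\begin{equation}\label{eq:da}
(xy)^\omega y(xy)^\omega=(xy)^\omega .
\end{equation}
Its members are aperiodic, and satisfy $exe=e$ whenever $e$ is idempotent and $x$ is a product of factors of $e$~\cite{DGK}. We use two published theorems. The first is the locality of $\DA$.

\begin{theorem}[Almeida~\cite{Almeida}]\label{thm:local}
Let $\mu$ map the edges of a finite directed graph into a finite monoid, and extend it multiplicatively to paths. Suppose that at each vertex the values of the closed paths form a monoid in $\DA$. Then there is a map $\theta$ from the edges into a monoid of $\DA$ such that paths with the same endpoints and the same $\theta$-value have the same $\mu$-value.
\end{theorem}

\begin{theorem}[Place and Zeitoun~\cite{PZgen,PZupol}]\label{thm:pz}
If $\C$ is a prevariety, so is $\TL(\C)$. Let $\alpha$ be the syntactic morphism of a language in $\TL(\C)$, and let $e,s,t$ be elements of its image with $e$ idempotent. If neither $\alpha^{-1}(s)$ nor $\alpha^{-1}(t)$ can be separated from $\alpha^{-1}(e)$ by a language of $\C$, then \eqref{eq:da} holds for $x=ese$ and $y=ete$.
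\end{theorem}

Let $\phi,\eta$ be morphisms from $A^*$ into finite monoids, with $\eta$ factoring through $\phi$. We call $\phi$ a \emph{$\DA$-extension} of $\eta$ if, for every word $w$ with $\phi(w)$ idempotent, the monoid
\[
\{\phi(wxw):\eta(x)=\eta(w)\}
\]
is in $\DA$. The \emph{Cayley graph} of a group morphism $\chi$ has an edge labelled $a$ from $h$ to $h\chi(a)$, for each group element $h$ and letter $a$. Unless another starting vertex is specified, the path of a word starts at $1$.

\begin{lemma}\label{lem:ext}
Let $\phi$ be a $\DA$-extension of $\eta$.
\begin{enumerate}
\item[(a)] If $\eta(x)^{\omega+1}=\eta(x)^\omega$, then $\phi(x)^{\omega+1}=\phi(x)^\omega$.
\item[(b)] Suppose $\eta$ is a group morphism, $u,u',x\in\ker\eta$, and $\phi(u),\phi(u')$ are idempotent. If the paths of $u$ and $u'$ use the same edges, and the path of $x$ uses only these edges, then $\phi(uxu')=\phi(uu')$.
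\end{enumerate}
\end{lemma}

\subsection{The main result}

\begin{theorem}\label{thm:main}
Let $\G$ be an effective group basis, and let $\C$ be $\G$ or $\G^+$. For every $n\ge1$, covering, separation and membership are decidable for $\TL_n(\C)$. The algorithm is uniform in $n$.
\end{theorem}

Since the levels over $\ST$ exhaust $\FO[<]$~\cite{PZnav}, we obtain the following.

\begin{corollary}
Given a sentence of $\FO[<]$, one can compute the least $n$ for which its language is in $\TL_n(\ST)$.
\end{corollary}

Some hypothesis on $\G$ is needed, since a group basis can encode an arbitrary set of primes as moduli. Our algorithm is not elementary in $n$, and we make no claim about the optimal complexity, or about arbitrary prevarieties as bases.

\subsection{Nested types}

For the induction we need alphabets in which the lower levels see less of each letter than the higher ones. An \emph{instance of height $n\ge0$} consists of a finite alphabet $A$, equivalences $\sim_1,\dots,\sim_n$ on $A$, each refining the previous one, and a morphism $\alpha:A^*\to M$ into a finite monoid. We let $\sim_{n+1}$ be equality, and extend each $\sim_i$ letter by letter to words of equal length. Put $\Sigma=A/{\sim_1}$. Bases are taken over $\Sigma$ and regarded as classes over $A$.

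The languages of \emph{level $0$} are those of the basis. For $1\le i\le n$, a formula of \emph{level $i$} tests only the $\sim_i$-classes of letters, and its modalities use languages of level $i-1$. The languages it defines are unions of $\sim_i$-classes, and belong to all later levels. If every $\sim_i$ is equality, level $i$ is $\TL_i(\C)$.

Let $T_{n+1}=M$, and let $T_i$ be the monoid of nonempty subsets of $T_{i+1}$ under setwise product. The elements of $T=T_1$ are called \emph{types}. Define
\[
\tau_{n+1}=\alpha,\qquad \tau_i(w)=\{\tau_{i+1}(v):v\sim_i w\}.
\]
Each $\tau_i:A^*\to T_i$ is a morphism that is constant on $\sim_i$-classes.

A \emph{branch} is a tuple $b=(b_1,\dots,b_{n+1})$ with $b_i\in T_i$ and $b_{i+1}\in b_i$. Its \emph{root} is $b_1$ and its \emph{leaf} is $b_{n+1}$; we also call it a branch of $b_1$. Branches multiply componentwise. Each word has a branch $\tau(w)=(\tau_1(w),\dots,\tau_{n+1}(w))$. Write $b\sim_i b'$ if the first $i$ components agree. For $X\subseteq T$, the set $\Br(X)$ of branches with root in $X$ is then itself an instance of height $n$, with $\alpha(b)=b_{n+1}$. In this instance $\tau_i(b)=b_i$, by downward induction on $i$.

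A \emph{tower} is a sequence $\phi=(\phi_1,\dots,\phi_n)$ of morphisms from $A^*$ into finite monoids, where $\phi_i$ is constant on $\sim_i$-classes and $\phi_{i+1}$ is a $\DA$-extension of $\phi_i$. We distinguish three kinds by conditions on $\phi_1$.
\begin{itemize}
\item In a \emph{$\G$-tower}, $\phi_1$ is a $\DA$-extension of some $\G$-morphism $\chi$.
\item In a \emph{$\G^+$-tower}, $\phi_1$ is a $\DA$-extension of the morphism that records both $\chi(w)$ and whether $w$ is empty, for some $\G$-morphism $\chi$.
\item In a \emph{buffered tower}, $\phi_1(A^*)$ is aperiodic, and each idempotent $e\in\tau_1(A^+)$ has a \emph{buffer}. This is a word $w$ with $\tau_1(w)=e$ such that $f=\phi_1(w)$ is idempotent and $f\phi_1(A^*)f\in\DA$.
\end{itemize}
At height $0$ these conditions are void.

We now come to the two central notions. A \emph{labelling} of $W\subseteq A^*$ assigns to each $w\in W$ a branch $\lambda(w)$ with leaf $\alpha(w)$. We require that for $i\le n$ and $t\in T_i$, the set $\{w\in W:\lambda_i(w)=t\}$ be the intersection of $W$ with a language of level $i$. A \emph{realization} of a type $t$ for a tower $\phi$ assigns a word $\rho(b)$ to each branch $b$ of $t$, so that
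\[
\alpha(\rho(b))=b_{n+1},\qquad\text{and}\qquad b\sim_i b'\ \Longrightarrow\ \phi_i(\rho(b))=\phi_i(\rho(b'))\quad(1\le i\le n).
\]
A labelling bounds what the logics can confuse, and a realization exhibits words that they do confuse.

A \emph{$\C$-solution} is a set $S\subseteq T$ such that $A^*$ has a labelling over the basis $\C$ with roots in $S$, and every $t\in S$ has a realization for every $\C$-tower. An $\ST^+$-solution is \emph{strong} if its elements also have realizations for every buffered tower. At height $0$, the set $\alpha(A^*)$ is a strong solution.

\begin{proposition}\label{prop:group}
Let $n\ge1$. If strong solutions are computable at height $n-1$, then $\G$-solutions are computable at height $n$, uniformly for effective $\G$.
\end{proposition}

\begin{proposition}\label{prop:succ}
Let $n\ge1$. If $\G$-solutions are computable at height $n$, uniformly for effective $\G$, then so are $\G^+$-solutions, and so are strong solutions.
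\end{proposition}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:ext}}

For (a), put $f=\phi(x)^\omega$. The element $f\phi(x)$ has the same image under $\eta$ as $f$, and it lies in a group with identity $f$. This group is contained in a monoid of $\DA$, so $f\phi(x)=f$.

For (b), the monoid $\phi(\ker\eta)$ is in $\DA$, and closed paths in the Cayley graph have labels in $\ker\eta$. Let $\theta$ be given by Theorem~\ref{thm:local}, and put $d=\theta(u)^\omega$, $d'=\theta(u')^\omega$. Then $d\theta(x)d'd=d$ and $d'dd'=d'$. Hence $d\theta(x)d'=d\theta(x)d'dd'=dd'$, which gives the claim.\qed

\subsection{Proof of Theorem~\ref{thm:main}}

By the two propositions and induction, $\C$-solutions are computable at every height. Given $L_0,\dots,L_k$, take a morphism $\alpha$ recognizing them all, let every $\sim_i$ be equality, and compute a solution $S$ of height $n$. Let
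\[
\mathcal Z=\{b_n:b\in\Br(S)\},
\]
a set of subsets of $M$. We claim that the covering problem has a positive answer if and only if no $Z\in\mathcal Z$ meets all of $\alpha(L_0),\dots,\alpha(L_k)$.

Suppose no $Z$ does. The languages $\lambda_n^{-1}(Z)$ belong to $\TL_n(\C)$ and partition $A^*$, and $\alpha$ maps $\lambda_n^{-1}(Z)$ into $Z$. Those that meet $L_0$ form the required cover.

For the converse, note first that any finite set of languages in $\TL_n(\C)$ is recognized by the last morphism of a $\C$-tower. To see this, let $\beta$ be the product of their syntactic morphisms. For each pair of fibres of one of these morphisms that can be separated in $\TL_{n-1}(\C)$, choose a separator. By induction the separators are recognized by $\phi_{n-1}$ for some tower; when $n=1$, use a morphism of the kind appearing in the definition of a $\C$-tower. By Theorem~\ref{thm:pz}, $\phi_n=(\phi_{n-1},\beta)$ is a $\DA$-extension of $\phi_{n-1}$.

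Apply this to the members of a cover. If $b_n$ meets every $\alpha(L_j)$, a realization of $b_1$ supplies words $w_j\in L_j$ that all have the same image under $\phi_n$. The member of the cover containing $w_0$ then meets every $L_j$, a contradiction.\qed

\smallskip\noindent\textbf{Example.} The argument also recovers the sufficiency theorem of~\cite{KLPS16,KLPS18}. Suppose the syntactic monoid of $L$ is in $\mathbf{M}_e\DA$. Let $\phi_1(w)$ be the set of letters of $w$, and let $\phi_2$ be the product of $\phi_1$ and the syntactic morphism. This is an $\ST$-tower. With $\alpha=\phi_2$, the realizations show that every $Z\in\mathcal Z$ is a singleton. So $\lambda_2$ determines $\alpha$, and $L$ is definable in $\FO^2[<,\Bet]$.

\subsection{A selection lemma}

\begin{lemma}\label{lem:select}
For each word $u$ of an instance there is a map $\sigma_u$ from the branches of $\tau_1(u)$ to the $\sim_1$-class of $u$ such that $\alpha(\sigma_u(b))=b_{n+1}$, and $b\sim_i b'$ implies $\sigma_u(b)\sim_i\sigma_u(b')$.
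\end{lemma}

\begin{proof}
We choose nested classes $D_1\supseteq\dots\supseteq D_{n+1}$, where $D_i$ is a $\sim_i$-class on which $\tau_i$ has value $b_i$. Let $D_1$ be the class of $u$. Since $b_{i+1}\in b_i$, the class $D_i$ contains a suitable $D_{i+1}$; take the first in some fixed order. Then $D_i$ depends only on $b_1,\dots,b_i$. Let $\sigma_u(b)$ be the single word in $D_{n+1}$.
\end{proof}

In particular, the type of a letter is realized, for every tower, by letters of its $\sim_1$-class. Next, let $t=t^{(1)}\cdots t^{(k)}$ be a product of types, and apply the lemma in the instance $\Br(T)$. It splits each branch of $t$ into branches of the factors, preserving the product of the leaves and each relation $\sim_i$. So realizations of the factors give, by concatenation, a realization of $t$. We call this the \emph{product rule}.

\subsection{Proof of Proposition~\ref{prop:group}}

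Fix an instance of height $n\ge1$ and put $N=|T|$. Omitting the root of a branch gives a branch of height $n-1$. Likewise, a realization of $t$ restricts, for each $z\in t$, to a realization of $z$ for $(\phi_2,\dots,\phi_n)$.

Let $Y$ be a submonoid of $T$ and $X$ a nonempty subsemigroup of $Y$. Write $X'=\bigcup X$ and $Y'=\bigcup Y$; these are subsemigroups of $T_2$. By hypothesis we can compute a strong solution $S_X\subseteq T_2$ for the instance $\Br(X')$ of height $n-1$. Define
\[
E(X,Y)=S_X\,Y'\in T,\qquad \Phi(X,Y)=\{p\cdot E(X,Y)\cdot s:\ p,s\in X^N\},
\]
where $X^N$ is the set of products of $N$ elements of $X$.

\subsubsection{The algorithm}

We consider graphs having \emph{ordinary edges}, labelled in $\Sigma$, and \emph{special loops}, labelled in $T$. The \emph{label} of a walk is the word in $\Sigma^*$ read along its ordinary edges. Its \emph{type} is the product, in order, of $\tau_1(a)$ for each ordinary edge labelled $a$ and of $t$ for each special loop labelled $t$.

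Put $k_*=4^N$ and $s_j=N^{2Nj}$. Up to isomorphism and repeated edges, there are finitely many such graphs with at most $s_{k_*}$ vertices. For each of these, each vertex $c$ and each type $t$, the labels of the closed walks at $c$ of type $t$ form a regular language. Whenever one of these languages misses the kernel of a $\G$-morphism, find such a morphism. Let $\chi$ be the product of those found, restricted to its image. Then
\begin{equation}\label{eq:chi}
\text{each of these languages that meets $\ker\chi$ meets the kernel of every $\G$-morphism.}
\end{equation}

Identify subgraphs of the Cayley graph of $\chi$ with their sets of edges. For nonempty strongly connected subgraphs $\Gamma$, we make the following definitions by induction on $|\Gamma|$.
\begin{itemize}
\item A \emph{$\Gamma$-walk} may use the edges of $\Gamma$ and the special loops belonging to essential proper subgraphs of $\Gamma$.
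\item For a vertex $v$ of $\Gamma$, let $Y_\Gamma(v)$ be the set of types of closed $\Gamma$-walks at $v$. Let $X_\Gamma(v)$ be the set of types of those that use every edge of $\Gamma$.
\item $\Gamma$ is \emph{essential} unless some essential $\Gamma_0\subsetneq\Gamma$ has a vertex $v$ with $X_{\Gamma_0}(v)=X_\Gamma(v)$ and $Y_{\Gamma_0}(v)=Y_\Gamma(v)$.
\item If $\Gamma$ is essential, it has a special loop labelled $r$ at $v$ for every vertex $v$ and every $r\in\Phi(X_\Gamma(v),Y_\Gamma(v))$.
\end{itemize}
All of this is computable. The algorithm returns the submonoid $S$ of $T$ generated by the types of letters and the labels of special loops.

The \emph{depth} of an essential graph is the greatest number of terms in a chain of essential graphs ending with it. In such a chain, the pairs $(X_\Gamma(v),Y_\Gamma(v))$ at a vertex $v$ of the smallest graph are distinct. So the depth is at most $k_*$. This bound does not depend on $\chi$, which is why we could choose $\chi$ first.

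\subsubsection{The labelling}

For a vertex $h$ and a set $\Gamma$ of edges, let $W_{h,\Gamma}$ be the set of words whose path from $h$ uses exactly the edges of $\Gamma$. At level $1$ we can say that a position is read along a given edge: test its letter, and use $\past_L\mathit{min}$ for a fibre $L$ of $\chi$. So $W_{h,\Gamma}$ has level $1$. Taking $h=1$ in the next lemma gives a labelling of $A^*$ with roots in $S$.

\begin{lemma}\label{lem:label}
$W_{h,\Gamma}$ has a labelling $\lambda$ with the following property. The root of $\lambda(w)$ is the type of a walk that has the same endpoints as the path of $w$, uses every edge of $\Gamma$, and otherwise uses only special loops of essential subgraphs of $\Gamma$.
\end{lemma}

\begin{proof}
We use induction on $|\Gamma|$. If $\Gamma$ is empty, only the empty word is involved. Otherwise list the edges as $d_1,\dots,d_m$. When $\Gamma$ is strongly connected, choose an essential $\Gamma_0\subseteq\Gamma$ and a vertex $v$ of $\Gamma_0$ at which the two graphs have the same pair $(X,Y)$, and arrange that $d_1$ enters $v$. A factor of $w$ whose path omits an edge of $\Gamma$ has a label by induction. A single letter $a$ has the label $\tau(a)$.

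\smallskip\noindent\emph{The two ends.}
Starting at the left end, search for the next occurrence of $d_m$, then of $d_{m-1}$, and so on down to $d_1$. Call this a \emph{round}, and perform $N+1$ rounds. Every round after the first reads a closed path containing all of $\Gamma$. So these rounds can succeed only if $\Gamma$ is strongly connected, and then the closed paths are at $v$. Next perform $N+1$ rounds from the right end, within the part not yet read, using an order in which the last edge sought leaves $v$. Each search skips a factor that omits an edge. If a search fails, the whole unread part omits an edge. In that case, let $\lambda(w)$ be the product of the labels of all these factors and of the letters found.

If every search succeeds, there remains a \emph{middle} $x$, a word whose path from $v$ is closed and lies in $\Gamma$. Put $E=E(X,Y)$. Below we give every such word a branch
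\[
(E,\mu_2(x),\dots,\mu_{n+1}(x))
\]
with leaf $\alpha(x)$, in which $\mu_i$ is definable at level $i$ for $2\le i\le n$. Define $\lambda(w)$ as the product again, now including this branch. The $N$ rounds on each side of the middle have roots in $X$. Together with $E$ they contribute an element of $\Phi(X,Y)$, which labels a special loop of $\Gamma_0$ at $v$. The first round uses every edge of $\Gamma$. Thus in both cases the root has the required form.

Each position found is the unique position satisfying some formula of level $1$. Indeed, if $\theta$ defines a position, the next occurrence of $d$ is defined by $d\wedge\past\theta\wedge\neg\past(d\wedge\past\theta)$, and leftward searches are symmetric. A formula of any level can be relativized to the factor between two such positions: treat them as $\mathit{min}$ and $\mathit{max}$, and require each modality to land in the interval they bound. The component $\lambda_i(w)$ is determined by the outcome of the searches and by boundedly many level-$i$ properties of the factors and letters. So it is definable at level $i$.

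\smallskip\noindent\emph{The middle.}
A \emph{gap} of $x$ is one of the $|x|+1$ boundaries before, between or after its letters. Let $C_0$ be the set of all gaps. For $1\le j\le m$, let $C_j$ consist of the first gap, together with each gap of $C_{j-1}$ such that the factor leading to it from the preceding gap of $C_{j-1}$ contains $d_j$. The factors between consecutive gaps of $C_m$ are the \emph{blocks}, and what follows the last of these gaps is the \emph{tail}. Blocks and tail are closed paths at $v$, and each block contains every edge of $\Gamma$.

Call a factor \emph{$j$-free} if its path omits $d_j$. A \emph{$j$-piece} is the longest $j$-free factor, possibly empty, from a given gap of $C_j$ to a gap of $C_{j-1}$. The next gap of $C_j$ after the start of a $j$-piece is the next gap of $C_{j-1}$ after its end, if there is one. Hence each block consists of an $m$-piece, an $(m-1)$-piece, and so on down to a $1$-piece, followed by one letter read along $d_1$. The tail has the same form without the last letter.

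Label blocks and tail by multiplying the labels of their parts. A block gets a root in $X$, and the tail a root in $Y$. Omitting roots, the sequence of block labels becomes a word $\tilde x$ over $B=\Br(X')$. Let $\nu$ be a labelling of $B^*$ over $\ST^+$ with roots in $S_X$. Define $(\mu_2(x),\dots,\mu_{n+1}(x))$ to be $\nu(\tilde x)$ multiplied by the label of the tail without its root. Then $\mu_2(x)\in S_XY'=E$ and $\mu_{n+1}(x)=\alpha(x)$.

\smallskip\noindent\emph{Definability in the middle.}
The modalities $\nxt,\prv$ are available at all levels $i\ge2$, and also at level $1$ over $\ST^+$. At these levels we may equivalently evaluate formulas at gaps. The atoms then test for the first gap, the last gap, or the $\sim_i$-class of the next letter. The modalities move across one letter, or across a possibly empty factor in a language $L$ of level $i-1$. (Identify a gap with the position on its left. The moves across $L$ are $\fut_L\prv$ and $\nxt\past_L$.)

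The vertex reached at a gap can be tested, and the words whose path from a given vertex omits $d_j$ form a language of level $1$. So at every level $i\ge2$ we may require a move to be $j$-free. By induction on $j$, the following are therefore definable at level $2$.
\begin{itemize}
\item A gap is in $C_j$, and so begins a $j$-piece, if it is in $C_{j-1}$ and no nonempty $j$-free move to the left reaches $C_{j-1}$.
\item A gap ends a $j$-piece if it satisfies the same condition to the right.
\item A gap lies in a $j$-piece, endpoints included, if $j$-free moves reach $C_{j-1}$ in both directions.
\end{itemize}
Distinct $j$-pieces are separated by an occurrence of $d_j$. We can thus relativize a formula of level $i\ge2$ to the current $j$-piece, by requiring each move to be $j$-free and to land in a $j$-piece. We can also cross a block, in either direction, by crossing its $m$ pieces and its last letter. It follows that component $i$ of the label of the next block, or of the tail, can be tested at level $i$.

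We claim that, for $1\le j<n$ and each language $L$ of level $j$ over $B$, the condition $\tilde x\in L$ on middles is expressed by a language $L^\sharp$ of level $j+1$ over $A$. Translate a formula for $L$, with the gaps of $\tilde x$ represented by $C_m$. A move across one letter becomes a move across one block. A letter test concerns components $2,\dots,j+1$ of the label of the next block, which are available at level $j+1$. For $j=1$, the remaining moves only test whether the factor crossed is empty, and they translate directly. For $j>1$, a move across a language $L_0$ becomes a move across $L_0^\sharp$ to a gap of $C_m$, where $L_0^\sharp$ has level $j$ by induction. This is correct because a factor between two gaps of $C_m$ is itself a middle, and has the same blocks on its own as it has inside $x$.

The claim, applied to the components of $\nu$, shows that each $\mu_i$ is definable at level $i$.
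\end{proof}

\subsubsection{The realizations}

Fix a $\G$-tower $\phi$, with $\phi_1$ a $\DA$-extension of the $\G$-morphism $\chi'$. This morphism is unrelated to $\chi$. For a colouring $\kappa$ of the vertices of $\Gamma$, let $\Gamma/\kappa$ be the labelled graph obtained by identifying vertices of equal colour. The following lemma, with one colour, and the product rule show that every element of $S$ has a realization. This will finish the proof of Proposition~\ref{prop:group}.

\begin{lemma}\label{lem:lift}
Let $\Gamma$ be essential of depth $k$, and let $\kappa$ colour its vertices with at most $s_{k_*-k}$ colours. The label of every special loop of $\Gamma$ at $v$ has a realization by words that lie in $\ker\chi'$ and label closed paths at $\kappa(v)$ in $\Gamma/\kappa$.
\end{lemma}

\begin{proof}
We use induction on $k$. Write $X=X_\Gamma(v)$ and $Y=Y_\Gamma(v)$.

\smallskip\noindent\emph{Refining the colouring.}
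For each idempotent $e\in X$, fix a closed $\Gamma$-walk $\pi_e$ at $v$ of type $e$ that uses every edge. For each vertex $z$, split $\pi_e$ at a visit to $z$, and let $p_e(z),q_e(z)$ be the types of the two parts. Thus $p_e(z)q_e(z)=e$. For $z=v$, take the first part to be empty. Let $\kappa'(z)$ consist of $\kappa(z)$ and all the pairs $(p_e(z),q_e(z))$. This uses at most $s_{k_*-k+1}$ colours.

Let $Q$ be $\Gamma/\kappa'$ together with the images of the special loops of the essential proper subgraphs of $\Gamma$. A closed $\Gamma$-walk has its label in $\ker\chi$, and projects to a walk in $Q$. So \eqref{eq:chi} gives:
\begin{quote}
$(*)$ If a closed $\Gamma$-walk at $z$ has type $t$, then $Q$ has a closed walk at $\kappa'(z)$ of type $t$ with label in $\ker\chi'$.
\end{quote}
The induction hypothesis applies to the proper subgraphs, coloured by $\kappa'$. By the product rule, the type of any walk in $Q$ therefore has a realization of the following form. Each of its words, read over $\Sigma$, is obtained from the label of the walk by inserting factors from $\ker\chi'$, and labels a path in $\Gamma/\kappa'$ with the same endpoints as the walk.

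Call a word \emph{closed} if it is in $\ker\chi'$ and labels a closed path at $\kappa'(v)$ in $\Gamma/\kappa'$. Closed words form a monoid, and it suffices to find a realization by closed words. Let $\Delta$ be the set of edges of the Cayley graph of $\chi'$ used by closed words. Call a closed word \emph{full} if it uses all of $\Delta$. Nonempty closed words exist, because we can take a power of the label of a nonempty closed path. Concatenating finitely many gives a nonempty full word. By $(*)$, every $t\in Y$ has a realization by closed words.

\smallskip\noindent\emph{Every idempotent $e\in X$ has a realization by full words.}
Consider an edge of $\Gamma$ from $z$ to $z'$ labelled $a$, and write $\pi_e=\xi a\xi'$ at a use of this edge. The chosen final part of $\pi_e$ from $z$, followed by $\xi$, is a closed walk at $z$. Similarly $\xi'$, followed by the chosen initial part of $\pi_e$ up to $z'$, is a closed walk at $z'$. Apply $(*)$ to both and put the edge between them. We obtain a walk in $Q$ from $\kappa'(z)$ to $\kappa'(z')$ of type
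\[
q_e(z)\,e\,p_e(z'),
\]
whose label is $a$ with a word of $\ker\chi'$ on either side.

Now take a closed path at $\kappa'(v)$ in $\Gamma/\kappa'$ labelled by a nonempty full word, and replace each edge by such a walk. The values of $p_e$ and $q_e$ depend only on the colour, and $p_eq_e=e$ at each junction. So the resulting walk has type $q_e(v)\,e\,p_e(v)=e$. Inserting factors from $\ker\chi'$ removes no edge from a path in the Cayley graph. Hence the words of the associated realization are full.

Fix realizations $\rho_t$ by closed words for all $t\in Y$, using full words when $t$ is an idempotent of $X$.

\smallskip\noindent\emph{The members of $E=E(X,Y)$.}
For each $z\in X'$ choose $t\in X$ with $z\in t$. If $z$ is idempotent, choose $t$ idempotent too; this is possible because $z\in t$ implies $z\in t^\omega$. With $B=\Br(X')$, define a morphism $h:B^*\to A^*$ on letters by
\[
h(z,b_3,\dots,b_{n+1})=\rho_t(t,z,b_3,\dots,b_{n+1}).
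\]
It preserves $\alpha$, and $(\phi_2h,\dots,\phi_nh)$ is a tower on $B$.

This tower is buffered. For $n=1$ there is nothing to check. For $n\ge2$, the image of $h$ lies in $\ker\chi'$, so $\phi_2h(B^*)$ is aperiodic by two applications of Lemma~\ref{lem:ext}(a). The types of nonempty words over $B$ are the elements of $X'$. Given an idempotent $z\in X'$, take a letter $b$ with root $z$, and a power $w$ of $b$ such that $f=\phi_2h(w)$ is idempotent. Then $w$ has type $z$, and $h(w)$ is full. By Lemma~\ref{lem:ext}(b), $\phi_1h(wxw)=\phi_1h(w)$ for every $x\in B^*$. As $\phi_2$ is a $\DA$-extension of $\phi_1$, we get $f\,\phi_2h(B^*)\,f\in\DA$. So $w$ is a buffer.

Since $S_X$ is strong, each of its members has a realization for this tower. Applying $h$ gives a realization for $(\phi_2,\dots,\phi_n)$ by closed words. Members of $Y'$ have such realizations by restriction. By the product rule, so do all members of $E=S_XY'$. Together these assign closed words to the branches of $E$, and satisfy every requirement for a realization of $E$ except possibly the one on $\phi_1$.

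\smallskip\noindent\emph{The first level.}
Let $r=pEs$ with $p,s\in X^N$. Two of the $N+1$ partial products of $p$ coincide. Hence $p=p_1ep_2$, with $e\in X$ idempotent and $p_1,p_2\in Y$. In the same way $s=s'e's''$, with $e'\in X$ idempotent and $s',s''\in Y$. Choose $K\ge1$ so that all $K$th powers in $\phi_1(A^*)$ are idempotent. Apply the construction of the product rule to
\[
r=p_1\,e^K\,p_2\,E\,s'\,(e')^K\,s''.
\]
The resulting words are closed, and satisfy the conditions on $\alpha$ and $\phi_2,\dots,\phi_n$. The factors coming from $e^K$ and $(e')^K$ are full. Their images under $\phi_1$ are idempotents $f,f'$ that do not depend on the branch. By Lemma~\ref{lem:ext}(b), the factor coming from $e^Kp_2Es'(e')^K$ has image $ff'$. So the condition on $\phi_1$ holds as well.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:succ}}

Fix an instance of height $n\ge1$, and again put $N=|T|$. We will replace each letter by a window around it and solve the resulting instance without successor. To turn the realizations back into words over $A$, we pump certain disjoint factors.

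\subsubsection{Sites}

Put $\ell=N^2+5N$ and fix an order on $\Sigma$. Consider a finite or two-way infinite word over $\Sigma$. A \emph{run} is a maximal interval with at least $\ell$ positions and a period at most $N$. By the theorem of Fine and Wilf~\cite{FW}, if two intervals with periods at most $N$ share $2N$ positions, their union has such a period too. Thus distinct runs overlap only at their ends, in fewer than $2N$ positions. If a run has least period $p$, its \emph{seed} is its lexicographically least factor of length $p$.

There are two kinds of \emph{sites}.
\begin{enumerate}
\item[(i)] In a run that has a first position and has seed $u$, take the first occurrence of $u^N$ beginning at least $2N$ positions after that position. It lies within the first $\ell-2N$ positions of the run, so it meets no other run.
\item[(ii)] Take an interval $[x,x+N-1]$ that meets no run, provided that the factors of length $\ell$ beginning at $x-N,\dots,x+N$ all exist, and the one at $x$ is strictly smaller than the others.
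\end{enumerate}
Sites are pairwise disjoint. There is a computable $R_0\ge\ell$ such that the letters within distance $R_0$ of a position determine whether it is in a site and, if so, the kind and extent of that site.

In a two-way infinite word, every position is within distance $\delta=N|\Sigma|^\ell+N$ of a run or a site of kind (ii). To see this, keep moving by at most $N$ to a position whose factor of length $\ell$ is smaller. We stop at some $x$ after fewer than $|\Sigma|^\ell$ moves. If the factor at $x$ ties with another within distance $N$, then $x$ is in a run. Otherwise $[x,x+N-1]$ is a site or meets a run.

For the word $s$ of each site, fix a factorization $s=vv'$ and a nonempty word $u$ with
\begin{equation}\label{eq:site}
\tau_1(v)\,\tau_1(u)^\omega=\tau_1(v).
\end{equation}
For kind (i), let $u$ be the seed and $v=s=u^N$. For kind (ii), take two distinct prefixes $v$ and $vu$ of $s$ with the same type.

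\subsubsection{The algorithm and the labelling}

Put $\delta'=2\delta+2\ell$ and $R=R_0+\delta'$. For $w\in A^*$, let $\bar w$ be the sequence of factors of length $2R+1$ of $\#^Rw\#^R$, where $\#$ is a new symbol. Let $\bar A$ be the set of all such \emph{windows}, with the equivalences $\sim_i$ applied letter by letter. Let $\pi$ send a window to its central letter. The inverse images under $\pi$ of the languages of $\G$ form a group basis $\bar\G$, with morphisms $\chi\pi$. It is effective, because $L$ misses $\ker(\chi\pi)$ exactly when $\pi(L)$ misses $\ker\chi$.

The set $W=\{\bar w:w\in A^*\}$ is regular. Let $\gamma$ be a morphism recognizing it, and compute a $\bar\G$-solution $\bar S$ for the instance $(\bar A,(\alpha\pi,\gamma))$. Let $\bar\lambda$ be its labelling.

Let $Z$ be the set of branches in $\Br(\bar S)$ whose leaf lies in $M\times\gamma(W)$. Regard $Z$ as an instance, with the inherited equivalences and with each letter mapped to the $M$-component of its leaf. Write $\tau^Z$ for the associated map from words to branches. The algorithm returns
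\[
S=\{\tau^Z_1(c):c\in Z\}\subseteq T.
\]

Put $\lambda(w)=\tau^Z(\bar\lambda(\bar w))$. Its root is in $S$ and its leaf is $\alpha(w)$. Its $i$th component depends only on the first $i$ components of $\bar\lambda(\bar w)$. That $\lambda$ is a labelling over $\G^+$ now follows from this claim. If $L$ has level $i$ over $\bar\G$, and contexts $l,r$ of length $R$ are fixed, then the words $w$ for which the sequence of windows of $lwr$ is in $L$ form a language of level $i$ over $\G^+$.

At level $0$ the claim holds by the definition of $\bar\G$. For $i\ge1$, the $\sim_i$-class of the current window can be tested with $\nxt$ and $\prv$. To translate $\fut_{L_0}$, take a disjunction over the $\sim_i$-classes of the $R$ symbols ending at the source and the $R$ symbols beginning at the target. Test these classes at the two positions, and use the language of level $i-1$ given by induction for $L_0$ and these contexts. The translation of $\past_{L_0}$ is symmetric.

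\subsubsection{Pumping}

We treat two cases together: either $\phi$ is a $\G^+$-tower, with group morphism $\chi$, or $\G=\ST$ and $\phi$ is buffered, in which case $\chi$ is trivial. Put $U=\phi_1(A^*)$ and $U_0=\phi_1(\ker\chi)$. In both cases $U_0$ is aperiodic, by Lemma~\ref{lem:ext}(a) or by definition.

Choose $K\ge1$ so that all $K$th powers in $T$ and in $U$ are idempotent. For $u\in\Sigma^+$, let $\hat u$ be $u^K$ in the first case, and a buffer for $\tau_1(u)^\omega$ in the second. Then $\tau_1(\hat u)=\tau_1(u)^\omega$, the element $f=\phi_1(\hat u)$ is idempotent, and $fU_0f\in\DA$. Moreover,
\begin{equation}\label{eq:absorb}
\phi_1(\hat u\,u^{K+j})\in U\,\phi_1(\hat u\,u^K)\qquad(j\ge0).
\end{equation}
This holds in the first case because $\hat u$ commutes with $u$, and in the second because $U$ is aperiodic.

For the word $s=vv'$ of a site, put $s'=v\hat uu^Kv'$. By \eqref{eq:site}, $\tau_1(s')=\tau_1(s)$. Also $\chi(s')=\chi(s)$, since $\hat u$ and $u^K$ have idempotent images under $\phi_1$. Define a morphism $g:\bar A^*\to A^*$ on windows as follows.
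\begin{itemize}
\item If the centre is in no site, output the central letter.
\item If the centre begins a site, occupied by the word $x\in A^*$ of class $s$, output $\sigma_{s'}(\tau(x))$.
\item Otherwise output the empty word.
\end{itemize}
By Lemma~\ref{lem:select}, $\alpha(g(\bar w))=\alpha(w)$, and $g$ sends $\sim_i$-equivalent words to $\sim_i$-equivalent words.

Regard each $\sim_1$-class of windows as an edge, from its first $2R$ symbols to its last $2R$ symbols. Every $\bar w$ is a path in this graph. No closed path involves $\#$: along a path the number of leading $\#$'s decreases to zero, and the number of trailing $\#$'s, once positive, increases.

\begin{lemma}\label{lem:loops}
For each vertex $q$, the elements $\phi_1g(x)$, where $x$ is a closed path at $q$ with $\chi\pi(x)=1$, form a monoid in $\DA$.
\end{lemma}

\begin{proof}
We work with words over $\Sigma$. A nonempty closed path $x$ at $q$ spells a periodic two-way infinite word. Number its positions so that $q$ occupies $[-R,R-1]$ and one copy of $\pi(x)$ begins at $0$. Up to a cyclic shift, $g(x)$ is obtained from $\pi(x)$ by replacing sites $s$ by $s'$. Hence $\chi\pi(x)=1$ implies $\phi_1g(x)\in U_0$.

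We claim that there are words $u,y$, depending only on $q$, such that each nonempty closed path $x$ at $q$ satisfies one of the following.
\begin{enumerate}
\item[(1)] $g(x)$ ends with $\hat uu^{K+j}y$ for some $j\ge0$.
\item[(2)] $g(x)$ is a power of a word determined by $q$, and $y\,g(x)=u^jy$ for some $j$.
\end{enumerate}

The vertex $q$ determines the sites that begin in $[-\delta',-1]$. Suppose there is one, and consider the last. By periodicity, it begins in the copy of $\pi(x)$ that ends at $-1$. Let $u$ be its word from \eqref{eq:site}, and let $y$ be $v'$ followed by any letters after the site up to position $-1$. Then (1) holds with $j=0$.

Suppose there is none. Some position in $[-2\delta-\ell,-\ell]$ lies in a run or a site of kind (ii). The latter would begin in $[-\delta',-1]$, so the position is in a run. This run extends to the left of $-\delta'$, since otherwise its own site would begin in $[-\delta',-1]$. It therefore contains $[-\delta',-\delta'+\ell]$, and $q$ determines its seed $u$. Choose the first occurrence of $u$ within $[-\delta'+\ell-2N,\,-\delta'+\ell-1]$, and let $y$ be the factor from the start of this occurrence through position $-1$.

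If the run has a first position, its site is the last site beginning before $0$. That site ends before $y$ starts, and the factor between them is a power of $u$. So (1) holds, by periodicity as before. If the run has no first position, it is the whole periodic word and there are no sites. Then $g(x)=\pi(x)$ is a power of the factor of length $|u|$ beginning at $0$, and (2) holds. This proves the claim.

Put $f=\phi_1(\hat u)$ and $z=\phi_1(\hat uu^Ky)$, so that $fz=z$. Let $a=\phi_1g(x)$ be an element of the monoid in question. By the claim and \eqref{eq:absorb}, $za\in Uz$, and in case (1) even $a\in Uz$. Write $za=mz$. Applying $\chi$ shows that $m\in U_0$. So $za=bz$ with $b=fmf\in fU_0f$.

Take a second element $a'$, with $za'=b'z$ and $b'\in fU_0f$, and put $e=(aa')^\omega$. We must show that $ea'e=e$. If neither of the two paths satisfies (1), then $a$ and $a'$ are powers of a single element, and the equality follows from the aperiodicity of $U_0$. Otherwise $e\in Uz$. Since $fU_0f\in\DA$,
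\[
z\,ea'e=(bb')^\omega b'(bb')^\omega z=(bb')^\omega z=ze.
\]
Multiplying on the left by an element that takes $z$ to $e$ gives $ea'e=e$.
\end{proof}

\subsubsection{The realizations}

\begin{lemma}\label{lem:pull}
There is a $\bar\G$-tower $\psi$ on $\bar A$ such that, for all paths $x,x'$ and all $i\le n$, $\psi_i(x)=\psi_i(x')$ implies $\phi_ig(x)=\phi_ig(x')$.
\end{lemma}

\begin{proof}
Let $H$ be the image of $\chi$. Form the graph with vertices $(q,h)$, $h\in H$, in which an edge $c$ from $q$ to $q'$ gives an edge from $(q,h)$ to $(q',h\cdot\chi\pi(c))$. By Lemma~\ref{lem:loops}, Theorem~\ref{thm:local} applies to $\phi_1g$ on this graph. It yields a map $\theta$ into some $D\in\DA$.

For $x\in\bar A^*$ and $h\in H$, let $\theta_h(x)$ be the product of the $\theta$-values of the letters of $x$, each paired with the group element reached before it when starting from $h$. Let $\psi_1(x)$ record $\chi\pi(x)$, the tuple $(\theta_h(x))_{h\in H}$, and the $\sim_1$-classes of the first and last letters of $x$, if any. This is a morphism. It maps $\ker(\chi\pi)$ into the product of $D^H$ and a rectangular band with identity adjoined, which is in $\DA$. Nonempty paths with the same image have the same endpoints, so $\psi_1$ has the required property.

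For $i\ge2$, put $\psi_i=(\psi_{i-1},\beta_i)$. Here $\beta_i$ sends the empty word to an identity, a nonempty path $x$ from $q$ to $q'$ to the triple $(q,\phi_ig(x),q')$, and all other words to a zero. This is a morphism constant on $\sim_i$-classes, and it determines $\phi_ig$ on paths.

It remains to check that $\psi_i$ is a $\DA$-extension of $\psi_{i-1}$. Let $w,x,x'$ have the same image under $\psi_{i-1}$, with $\psi_i(w)$ idempotent. We need \eqref{eq:da} for $\beta_i(wxw)$ and $\beta_i(wx'w)$. If $w$ is empty, so are $x$ and $x'$. If either element is zero, both sides of the identity are zero. Otherwise $w,x,x'$ are closed paths at one vertex, and by induction they have the same image under $\phi_{i-1}g$. The identity then holds because $\phi_i$ is a $\DA$-extension of $\phi_{i-1}$.
\end{proof}

Finally, let $t=\tau_1^Z(c)\in S$, and let $\bar\rho$ be a realization for $\psi$ of the root of $c$. For a branch $b$ of $t$, Lemma~\ref{lem:select}, applied in the instance $Z$, gives a branch $\sigma_c(b)\in Z$ with that root. By the definition of $Z$, the word $\bar\rho(\sigma_c(b))$ has the form $\bar w$ with $\alpha(w)=b_{n+1}$. Put $\rho(b)=g(\bar w)$. Then $\alpha(\rho(b))=b_{n+1}$, and Lemma~\ref{lem:pull} shows that $b\sim_ib'$ implies $\phi_i(\rho(b))=\phi_i(\rho(b'))$.

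So $t$ has a realization for $\phi$. Thus $S$ is a $\G^+$-solution, and it is strong when $\G=\ST$. This proves Proposition~\ref{prop:succ}, and with it Theorem~\ref{thm:main}.\qed

\end{document}
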